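# Optimally Constrained Expertise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of delegating $n$ interchangeable decisions to a rationally inattentive expert whose beliefs and tastes are unknown. For arbitrary finite payoffs and Shannon information cost, we find the most that a principal can obtain from an expert she knows, using any menu, lottery or action-contingent payment. A quota, which fixes how often each option is used, makes all experts behave identically. It attains the benchmark up to a *total* loss that converges to an explicit constant as $n$ grows. Under a regularity condition, no mechanism guarantees a smaller constant. In the model of Ilinov, Matveenko, Senkov and Starkov, the benchmark is the payoff from their optimally biased expert. Any expert can therefore be made to perform like that one, without transfers, disagreement or commitment.

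**JEL codes:** D82, D83, D86, M51.

## 1 Introduction

What should a principal do when she cannot tell what her expert believes? An expert who pays for his own information tends to confirm his prior, so his prior matters to her. Ilinov, Matveenko, Senkov and Starkov (2022), henceforth IMSS, show that when the task is to match the state, the best expert has a prior proportional to the square root of the principal's. To use this result, she must observe beliefs and find a person who holds that one. He must also draw no inference from being chosen.

IMSS single out common knowledge of beliefs as an assumption to be relaxed. They also leave open whether their gains survive under a common prior, and whether some communication equilibrium does better than delegation. Behind these questions is a more basic one: what is the best way to use an inattentive expert at all?

We answer these questions for a principal who has $n$ similar cases to decide, such as loan applications or grant proposals. The two parties' payoffs are arbitrary and may conflict. The agent can acquire any information about the cases at a Shannon entropy cost. He regards the cases as interchangeable, but otherwise his belief is unrestricted, as is his taste for particular actions. The principal knows neither. She can commit to any menu of decisions, lotteries and payments.

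There are three main results.

1. If the principal knew the agent, her best payoff would be exactly $nV^*$, where $V^*$ is the value of a one-case optimization problem (Theorem 1). This bounds every combination of hiring, restricting, paying and communicating.
2. Under a quota, every agent has the same best response, for every $n$. A suitable quota yields $nV^*-\kappa+O(n^{-1/2})$, with an explicit constant $\kappa$ (Theorem 2).
3. In regular problems, no mechanism guarantees more, up to the $O(n^{-1/2})$ term (Theorem 3). Regularity holds generically for deterministic mechanisms. It also holds in the IMSS model with lotteries allowed, outside knife-edge priors.

Thus $\kappa$ is the price of knowing nothing about the expert's opinions, and it is paid once rather than per case. With a single case, in contrast, no mechanism guarantees the principal more than she gets by deciding alone.

To see why quotas work, consider a loan officer who must approve exactly one of two applications. His optimism about borrowers in general gives him no reason to favor either choice, so he has nothing to confirm. All he can usefully learn is which application is better. With many applications, the size of the quota takes over the role of his prior in setting the standard for approval. The principal sets it where the optimally biased expert would have put it. Sampling noise moves this standard by order $n^{-1/2}$. Because the standard was optimal, the movement costs only order $1/n$ per case.

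For an organization, the implication is that a rule can replace the search for a person with the right opinions. In the IMSS model, an agent under the quota does as well per case, in the limit, as the best possible hire. He may share the principal's prior or reject it entirely. The outcome can be sustained by cheap talk, and no cheap-talk equilibrium beats the optimally biased expert (Proposition 4).

Our paper belongs to the literature on delegated expertise that began with Demski and Sappington (1987). Szalay (2005) encourages learning by restricting actions. Dur and Swank (2005), Che and Kartik (2009) and Ball and Gao (2024) do so through a known bias.

Apart from IMSS, the closest paper is Matveenko and Mikhalishchev (2021). They constrain an inattentive agent's unconditional choice probabilities in one decision. They show that such a constraint is equivalent to a subsidy, and that it can correct a mistaken belief or raise decision quality. Their constraint holds in expectation under the agent's own prior, so the resulting behavior depends on that prior. Ours is a constraint on realized decisions, and it removes this dependence.

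Linking decisions through quotas is due to Jackson and Sonnenschein (2007). Frankel (2014) establishes max-min optimality of quota-like rules against unknown preferences, and Chakraborty and Harbaugh (2007) show that rankings can be credible cheap talk. Ball and Kattwinkel (2023) give sharp finite-sample error bounds and show robustness to agents' beliefs about each other. They also show that linking implements no more than one-shot transfers do, a result of which Theorem 1 is an analogue. In these papers the agents are informed for free. Bergemann, Gan and Li (2023) derive robustly optimal quota rules for a receiver facing persuasion, and He et al. (2026) study a principal who does not know the state distribution. To our knowledge, the optimal mechanism for an inattentive agent of unknown beliefs has not been characterized before.

On the technical side, Matějka and McKay (2015) observed that a priori identical options lead to plain logit choice. Under a quota, that choice rule is a discrete Schrödinger bridge, whose asymptotics are studied by Harchaoui, Liu and Pal (2020). We prove the expansion we need directly, by the leave-one-out ("cavity") argument familiar from statistical physics.

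Section 2 sets up the model. Section 3 treats the binary case and Section 4 the general one. Section 5 discusses the assumptions, and Section 6 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 The Setup

A principal (she) faces $n$ cases. Case $i$ has a state $\omega_i$ in a finite set $\Omega$, with $N=|\Omega|\ge2$, and calls for an action from a finite set $\mathcal A$. She regards the states as independent draws from a full-support distribution $p$. Expectations are taken under this belief unless stated otherwise.

Action $a$ in state $\omega$ is worth $v(a,\omega)$ to the principal and $u(a,\omega)+b(a)$ to the agent (he). Payoffs add across cases. The functions $u$ and $v$ are arbitrary. The *state-matching problem* of IMSS has $\mathcal A=\Omega$ and $u=v=\mathbb I\{a=\omega\}$.

The agent's *type* is a pair $(\mu,b)$. His taste $b:\mathcal A\to\mathbb R$ is arbitrary. His prior $\mu\in\Delta(\Omega^n)$ has full support and is exchangeable, that is, invariant under permutations of the cases. This covers an agent who is sure of any interior base rate, and one who is unsure of the base rate.

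Let $X$ be the set of *options* in a case. We treat two versions together: $X=\mathcal A$, and $X=\Delta(\mathcal A)$, in which lotteries are allowed. Actions are identified with the vertices of $\Delta(\mathcal A)$, and payoffs are extended linearly.

A *mechanism* is a finite set of messages $M$, of any size. Each $m\in M$ specifies options $(x_1(m),\dots,x_n(m))\in X^n$ and a payment $\tau(m)\in\mathbb R$ to the agent. The principal may also draw the mechanism at random before the agent learns. We let payments be free to her. This strengthens our upper bounds, and our quotas use no payments.

After seeing the mechanism, the agent chooses any signal about $\boldsymbol\omega=(\omega_1,\dots,\omega_n)$. He pays $\lambda>0$ times the mutual information between the signal and $\boldsymbol\omega$, computed under $\mu$. He then sends a message and receives

$$w(m,\boldsymbol\omega)=\sum_{i=1}^n\big[u(x_i(m),\omega_i)+b(x_i(m))\big]+\tau(m).$$

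The principal knows $u,v,p,\lambda$, but not the type.

**Definition (Value and guarantee).** The *value* $W_n(\mu,b)$ is the supremum of the principal's expected total payoff over mechanisms and best responses of type $(\mu,b)$. The *guarantee* $G_n$ is the supremum over mechanisms of the infimum of her payoff over types and best responses.

### 2.2 Preliminary Analysis

The agent's strategy can be summarized by a decision rule $\rho:\Omega^n\to\Delta(M)$. We use the following known characterization (Matějka and McKay, 2015; Caplin, Dean and Leahy, 2019).

**Lemma 1.** *For $\alpha\in\Delta(M)$, let $Y_\alpha(\boldsymbol\omega)=\sum_m\alpha(m)e^{w(m,\boldsymbol\omega)/\lambda}$. A rule is optimal for the agent if and only if*

$$\rho(m\mid\boldsymbol\omega)=\frac{\alpha(m)e^{w(m,\boldsymbol\omega)/\lambda}}{Y_\alpha(\boldsymbol\omega)}\tag{1}$$

*for some $\alpha$ that maximizes $\sum_{\boldsymbol\omega}\mu(\boldsymbol\omega)\ln Y_\alpha(\boldsymbol\omega)$. The maximizers are the $\alpha$ such that, for every $m$,*

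$$\sum_{\boldsymbol\omega}\mu(\boldsymbol\omega)\frac{e^{w(m,\boldsymbol\omega)/\lambda}}{Y_\alpha(\boldsymbol\omega)}\le1,\quad\text{with equality if }\alpha(m)>0.\tag{2}$$

Now consider one case. For a probability measure $\beta$ on $X$, define

$$Z_\omega(\beta)=\int e^{u(x,\omega)/\lambda}\beta(dx),\qquad \pi_\beta(dx\mid\omega)=\frac{e^{u(x,\omega)/\lambda}\beta(dx)}{Z_\omega(\beta)},$$

$$U(\beta)=\sum_\omega p_\omega\int v(x,\omega)\,\pi_\beta(dx\mid\omega),\qquad V^*=\max_\beta U(\beta).\tag{3}$$

Problem (3) extends the "relaxed problem" of IMSS to general payoffs and to lotteries. In it the principal sets the logit weights directly.

**Lemma 2.** *Problem (3) has a solution $\beta^*$ with finite support $C=\{x^0,\dots,x^d\}$ such that the vectors $(e^{u(x^j,\omega)/\lambda})_{\omega\in\Omega}$, $j=0,\dots,d$, are linearly independent. In particular, $|C|\le N$.*

We fix such a $\beta^*$. The next lemma connects $n$ cases to one.

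**Lemma 3.** *Under any rule of the form (1), the distribution of the option in case $i$ given $\boldsymbol\omega$ is $\pi_{\beta_i}(\cdot\mid\omega_i)$, where $\beta_i$ depends only on the other states $\boldsymbol\omega_{-i}$. The principal's payoff is therefore $\sum_i\mathbb E\,U(\beta_i)$.*

However elaborate the mechanism, the other cases affect case $i$ only by shifting its logit weights.

## 3 Binary Case

Take the state-matching problem with states $l,r$ and corresponding actions $L,R$. In this section $p\ge\frac12$ denotes the probability of $r$, and $t=1/\lambda$.

### 3.1 The Agent's Problem

An unconstrained agent who shares the principal's prior chooses $R$ with probability $p+(2p-1)/(e^t-1)$, provided this is below one. The excess over $p$ is the confirmatory learning identified by IMSS.

Suppose instead that he must choose $R$ in exactly $k$ cases. His taste then adds the same constant to every permitted profile of actions. His prior treats all these profiles alike, since they are permutations of one another. The weights $\alpha$ in (1) are therefore uniform, and

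$$\rho(\mathbf a\mid\boldsymbol\omega)\propto\exp\big(t\cdot\#\{i:a_i\text{ matches }\omega_i\}\big).$$

Neither $\mu$ nor $b$ appears in this rule.

### 3.2 The Principal's Problem

It remains to choose $k$, and to check that no other mechanism does better.

**Proposition 1.** *Let $s=\sqrt{p(1-p)}$ and suppose $p/(1-p)<e^{2t}$. Then $V^*=(e^t-2s)/(2\sinh t)$, with or without lotteries. Set*

$$q^*=p+\frac{2p-1}{e^{2t}-1},\qquad \kappa=\frac{(2s\cosh t-1)^2}{8s\sinh t}.$$

*If $k$ is the integer nearest to $nq^*$, the quota yields $nV^*-\kappa+O(n^{-1/2})$ against every type. Moreover, $G_n=nV^*-\kappa+O(n^{-1/2})$.*

The optimal quota is thus the rate at which a like-minded expert would choose $R$ if his information cost were halved. If $p/(1-p)\ge e^{2t}$, it is optimal always to choose $R$.

For example, let $p=0.8$ and $\lambda=1/2$. An unconstrained like-minded expert is right in 88.1% of cases, and the optimally biased expert in 90.8%. With many cases, any expert under an 81.1% quota falls short of the latter by about $0.35$ correct decisions in total.

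The bounded loss depends on information being costly. If the agent knew the states, a quota would force a mistake for each unit by which the realized count of $r$ differs from $k$. The total loss would then be at least of order $\sqrt n$. An inattentive agent always has many doubtful cases, and these absorb the discrepancy cheaply.

## 4 Many States and Actions

### 4.1 Problem Setup

We return to arbitrary $u$ and $v$. Given nonnegative integers $k_0,\dots,k_d$ summing to $n$, the *quota* $k$ is the mechanism without payments that lets the agent pick any profile in $C^n$ using each $x^j$ exactly $k_j$ times. An *optimal quota* has $|k_j-nq^*_j|\le1$ for all $j$, where

$$q_j^*=\sum_\omega p_\omega\,\pi_{\beta^*}(x^j\mid\omega).$$

To define $\kappa$, perturb the weights. For $\theta\in\mathbb R^d$ and $\theta_0=0$, let

$$\beta_\theta(x^j)\propto\beta^*(x^j)e^{\theta_j},\qquad f_\omega(\theta)=\big(\pi_{\beta_\theta}(x^j\mid\omega)\big)_{j=1}^d .$$

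Three $d\times d$ matrices matter:

- $\Sigma$, the covariance of $f_\omega(0)$ under $p$, measures how much the use of options varies with the state.
- $J=\sum_\omega p_\omega[\operatorname{diag}f_\omega(0)-f_\omega(0)f_\omega(0)^\top]$ is the Jacobian of $\sum_\omega p_\omega f_\omega$ at zero. It is an average of positive definite covariance matrices, hence positive definite.
- $H=-\nabla^2_\theta U(\beta_\theta)|_{\theta=0}$ is the curvature of the principal's payoff.

Set

$$Q=J^{-1}HJ^{-1},\qquad\kappa=\tfrac12\operatorname{tr}(Q\Sigma),\tag{4}$$

with $\kappa=0$ if $d=0$. Constants in $O(\cdot)$ terms never depend on the type or the mechanism.

### 4.2 Properties of the Optimal Mechanism

We begin with a principal who knows the agent.

**Theorem 1.** *For every $n$ and every type, $W_n(\mu,b)=nV^*$.*

Once payments can be tailored to the agent, it does not matter whom she hires, and linking the cases adds nothing. The tailored payments depend on $\mu$ and $b$. The next theorem dispenses with both the payments and the knowledge.

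**Theorem 2.**

*(a) Under any quota, all types have the same unique optimal rule,*

$$\rho(\mathbf x\mid\boldsymbol\omega)\propto\exp\Big(\frac1\lambda\sum_iu(x_i,\omega_i)\Big).$$

*(b) An optimal quota gives the principal $nV^*-\kappa+O(n^{-1/2})$.*

Hence in every decision problem, ignorance of the agent's type costs a bounded amount. To show that the amount is exactly $\kappa$, we need the optimum in (3) to be nondegenerate. Let $v^*_\omega=\int v(x,\omega)\,\pi_{\beta^*}(dx\mid\omega)$. The marginal value of adding weight to option $x$ is

$$D(x)=\sum_\omega p_\omega\frac{e^{u(x,\omega)/\lambda}}{Z_\omega(\beta^*)}\big[v(x,\omega)-v_\omega^*\big].$$

Optimality implies $D\le0$ on $X$ and $D=0$ on $C$. Enumerate the states as $\omega^1,\dots,\omega^N$ and let $\bar u(x)=(u(x,\omega^j)-u(x,\omega^1))_{j=2}^N$.

**Definition (Regularity).** The problem is *regular* if:

- (R1) $\beta^*$ is the only solution of (3);
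- (R2) $H$ is positive definite, and $D(x)\le-\eta\operatorname{dist}(x,C)$ on $X$ for some $\eta>0$;
- (R3) the vectors $\bar u(x^0),\dots,\bar u(x^d)$ are affinely independent.

**Theorem 3.** *In a regular problem,*

$$G_n=nV^*-\kappa+O(n^{-1/2}).$$

*The upper bound holds even if the principal knows that $b=0$ and all ties are broken in her favor.*

The proof uses agents who are nearly certain that all cases are alike. Whatever the mechanism, such an agent confines himself to messages with the same aggregate payoff consequences. In effect he imposes a quota of his own. Sampling noise must then be absorbed by the weights $\beta_i$, and we show that this costs at least $\kappa$ in the limit, however it is spread across cases.

When $n=1$, the same agent's choice is independent of the state (Lemma 5). So $G_1=\max_a\sum_\omega p_\omega v(a,\omega)$, and linking is necessary for any robust gain from expertise.

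**Proposition 2.** *Let $X=\mathcal A$. For every $p$ and $\lambda$, the problem is regular for Lebesgue-almost every $(u,v)$.*

### 4.3 The State-Matching Problem

Let $\delta=e^{1/\lambda}-1$. Over distributions on pure actions, IMSS solve (3) and obtain

$$1+\delta\beta^*(a)=\max\big\{1,\sqrt{p_a/\gamma}\big\},\tag{5}$$

where $\gamma>0$ makes the weights sum to one. Their Theorem 1 and its proof show that an unconstrained agent with prior proportional to $\sqrt p$ chooses exactly these weights. To compare him with all mechanisms, we must also rule out gains from lotteries.

**Proposition 3.** *In the state-matching problem, (5) is the unique solution of (3) for both $X=\mathcal A$ and $X=\Delta(\mathcal A)$. Both versions are regular if $p_a\ne\gamma$ for all $a$.*

Together with Theorems 1 and 2, this gives the following.

**Corollary 1.** *In the state-matching problem, no agent under any mechanism delivers more per case than the optimally biased expert of IMSS. Under an optimal quota, every agent delivers that expert's total payoff, less $\kappa+O(n^{-1/2})$.*

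IMSS find that a principal who can choose her expert has no use for restrictions. Corollary 1 adds that a principal who can restrict across cases has almost no use for choosing her expert.

### 4.4 Communication and Signaling

Suppose the principal cannot commit. The agent learns and sends one of finitely many messages, and she then chooses the actions.

**Proposition 4.** *Consider the state-matching problem.*

*(a) For every $n\ge1$ and every agent, no equilibrium of the communication game gives the principal more than $nV^*$.*

*(b) For all large $n$, with message set $\mathcal A^n$, the outcome of the optimal quota is an equilibrium outcome, whatever the agent's type.*

At $n=1$, part (a) settles the question of IMSS about better communication equilibria: there are none.

Quotas also remove the signaling concern, for arbitrary payoffs. Suppose $p$ is drawn from a finite set of full-support distributions according to a common prior. The principal observes $p$, the agent may have private signals about it, and states are independent draws from $p$. The principal then announces a mechanism.

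**Corollary 2.** *In every perfect Bayesian equilibrium of this game, the payoff of a principal who observes $p$ lies between $nV^*(p)-\kappa(p)-O(n^{-1/2})$ and $nV^*(p)$.*

Whatever the agent infers about $p$, his belief is a mixture of product distributions, hence exchangeable with full support. So the principal can always secure the lower bound by announcing her quota, and Theorem 1 gives the upper bound. The gains from biased expertise therefore require no disagreement about priors.

## 5 Discussion

Exchangeability means that the agent has no prior opinion about individual cases. The principal can arrange this if she can present the cases anonymously and in random order.

We assume that she knows $\lambda$. In the state-matching problem an upper bound is enough. Under a quota, her payoff at each $\boldsymbol\omega$ is the derivative in $t=1/\lambda$ of the convex function $\ln\sum_{\mathbf a}\exp(t\sum_iu(a_i,\omega_i))$. A more able agent thus performs weakly better under the same quota, and the guarantee computed at the upper bound still applies.

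Exact independence from beliefs relies on the Shannon cost, and we do not claim it for other costs. The optimality of quotas is more general when the prior is common. Let $X=\Delta(\mathcal A)$ and let the agent share the principal's belief. Suppose he simultaneously chooses a separate finite experiment $\phi_i$ for each case and pays $\sum_ic(\phi_i)$. The cost $c$ takes values in $[0,\infty]$, is zero for uninformative experiments, is Blackwell monotone, and is lower semicontinuous for each fixed signal set.

Call a one-case rule $\pi:\Omega\to\Delta(C')$, with $C'\subset X$ finite, *inducible* if for some $\tau:C'\to\mathbb R$ it maximizes

$$\Phi(\pi)=\mathbb E_\pi[u(x,\omega)+\tau(x)]-c(\pi)$$

among rules on $C'$. Let $V_c$ be the supremum of the principal's payoff over inducible rules.

**Proposition 5.** *With this technology, no mechanism gives the principal more than $nV_c$. Suppose $\pi$ is the unique maximizer of $\Phi$ for some $(C',\tau)$. Consider quotas on $C'$ whose shares converge to the unconditional choice probabilities of $\pi$. For every taste $b$, the principal's payoff per case under any best responses converges to her payoff from $\pi$.*

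Finally, our upper bounds concern one agent who learns before sending one message, and a principal who regards the cases as independent. They do not cover contracts on realized states, cross-checks among several agents, or mechanisms that reveal random information while the agent is still learning.

## 6 Conclusion

An inattentive expert's prior and tastes influence his decisions only through the weights he places on his options. A quota makes the options symmetric and so fixes those weights. With many cases, this lets the principal obtain from any expert what she could obtain from the best one, up to a constant that is generically unavoidable. The natural next question is how much of the quota should be left to the agent when the principal is herself unsure of the base rate.

## A Appendix: Proofs

Throughout, $K$ and $\eta$ denote large and small positive constants whose values may change from line to line.

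### A.1 Proof of Lemma 2

Let

$$\psi(x)=\big(e^{u(x,\omega)/\lambda},\ v(x,\omega)e^{u(x,\omega)/\lambda}\big)_{\omega\in\Omega}.$$

Then $U(\beta)=F(\int\psi\,d\beta)$, where $F$ is a $p$-weighted sum of ratios. It is smooth and homogeneous of degree zero. The moment vector ranges over the convex hull of the compact set $\psi(X)$. So a maximum exists, and by Carathéodory's theorem it is attained with finite support.

Take a maximizer $\beta$ with the smallest support. Suppose a nonzero signed measure $h$ on this support satisfies $Z_\omega(h)=0$ for all $\omega$. Then $h$ has entries of both signs. Along $\beta+sh$ the denominators are constant, so $U$ is affine in $s$. It is maximal at $s=0$, hence constant. Increasing $s$ until a weight vanishes and renormalizing gives a maximizer with smaller support, a contradiction. ∎

### A.2 Proof of Lemma 3

The quantity $w(m,\boldsymbol\omega)-u(x_i(m),\omega_i)$ does not depend on $\omega_i$. Define

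$$\beta_i(x)\ \propto\sum_{m:\,x_i(m)=x}\alpha(m)\,e^{[w(m,\boldsymbol\omega)-u(x,\omega_i)]/\lambda}.\tag{6}$$

By (1), the probability of $x$ in case $i$ is proportional to $\beta_i(x)e^{u(x,\omega_i)/\lambda}$. Under the principal's belief, $\omega_i$ has law $p$ and is independent of $\boldsymbol\omega_{-i}$. Her expected payoff in case $i$, given $\boldsymbol\omega_{-i}$, is thus $U(\beta_i)$. ∎

### A.3 Proof of Theorem 1

Lemmas 1 and 3 bound the payoff from any mechanism by $nV^*$. Randomizing over mechanisms preserves the bound.

For attainment, let $M=C^n$ and define

$$h(\mathbf x)=\sum_{\boldsymbol\omega}\mu(\boldsymbol\omega)\prod_i\frac{e^{u(x_i,\omega_i)/\lambda}}{Z_{\omega_i}(\beta^*)},\qquad \tau(\mathbf x)=-\sum_ib(x_i)-\lambda\ln h(\mathbf x).$$

The weights $\alpha(\mathbf x)=h(\mathbf x)\prod_i\beta^*(x_i)$ sum to one and give $Y_\alpha(\boldsymbol\omega)=\prod_iZ_{\omega_i}(\beta^*)$. Condition (2) then holds with equality for every message. The rule (1) is $\prod_i\pi_{\beta^*}(x_i\mid\omega_i)$, which yields $nV^*$. ∎

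### A.4 Proof of Theorem 2

**Part (a).** The term $\sum_ib(x_i)$ is constant on the quota and can be dropped. The objective $\sum\mu\ln Y_\alpha$ is concave in $\alpha$ and invariant under permutations of the cases. These act transitively on the permitted profiles. Averaging a maximizer over permutations shows that the uniform distribution is a maximizer.

Since $\mu$ has full support and the logarithm is strictly concave, all maximizers share the same $Y_\alpha$. The vectors $(\prod_ie^{u(x_i,\omega_i)/\lambda})_{\boldsymbol\omega}$, for $\mathbf x\in C^n$, are tensor products of the independent vectors in Lemma 2. They are therefore linearly independent, and $Y_\alpha$ determines $\alpha$.

**Part (b).** The case $d=0$ is immediate, so let $d\ge1$. Write $e_0=0$, and let $e_1,\dots,e_d$ be the unit vectors of $\mathbb R^d$. We need the following form of the local limit theorem.

**Lemma 4.** *Let $S$ be a sum of $\nu$ independent random vectors with values in $\{e_0,\dots,e_d\}$, each taking every value with probability at least $\epsilon>0$. If integer points $z,z'$ lie within distance $R$ of $\mathbb ES$, then*

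$$\mathbb P(S=z)/\mathbb P(S=z')=1+O(1/\nu)\quad\text{as }\nu\to\infty,$$

*with a constant depending only on $d,\epsilon,R$.*

*Proof.* Let $\varphi_i$ be the characteristic function of the centered $i$th summand. Let $\Gamma_i$ be its covariance, so that $\epsilon^2I\preceq\Gamma_i\preceq I$. Put $\varphi=\prod_i\varphi_i$ and $\Gamma=\sum_i\Gamma_i$. On the cube $[-\pi,\pi]^d$,

$$|\varphi_i(s)|^2\le1-2\epsilon^2\sum_{j=1}^d(1-\cos s_j),\qquad |\varphi_i(s)-e^{-s^\top\Gamma_is/2}|\le K|s|^3.$$

Both $|\varphi_i(s)|$ and $e^{-s^\top\Gamma_is/2}$ are therefore at most $e^{-\eta|s|^2}$. Telescoping the products gives

$$|\varphi(s)-e^{-s^\top\Gamma s/2}|\le K\nu|s|^3e^{-\eta\nu|s|^2}.$$

The same bound applies to $|\operatorname{Im}\varphi(s)|$. Integrating it over the cube shows that $I_\nu=\int\operatorname{Re}\varphi\ge\eta\nu^{-d/2}$ for large $\nu$.

With $y=z-\mathbb ES$, Fourier inversion gives

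$$(2\pi)^d\,\mathbb P(S=z)=\int\big[\operatorname{Re}\varphi(s)\cos(s\cdot y)+\operatorname{Im}\varphi(s)\sin(s\cdot y)\big]ds.$$

This differs from $I_\nu$ by at most

$$K\int(|s|^2+\nu|s|^4)e^{-\eta\nu|s|^2}ds=O(\nu^{-d/2-1}).$$

The same holds for $z'$. ∎

By symmetry, the principal's payoff is $n\,\mathbb E\,U(\beta_n)$. For large $n$ every $k_j$ is positive. Then (6) makes $\beta_n(x^j)$ proportional to the sum of $\prod_{i<n}e^{u(x_i,\omega_i)/\lambda}$ over profiles of the first $n-1$ cases that fill the quota except for one unit of $x^j$.

Fix $\boldsymbol\omega_{-n}$ and any $\theta$. Let $S$ be a sum of $n-1$ independent vectors, the $i$th of which equals $e_j$ with probability $\pi_{\beta_\theta}(x^j\mid\omega_i)$. All profiles in the sum for $x^j$ have the same product of weights, namely $\prod_l\beta_\theta(x^l)^{k_l}/\beta_\theta(x^j)$. Hence, with $\bar k=(k_1,\dots,k_d)$,

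$$\beta_n(x^j)\ \propto\ \beta_\theta(x^j)\,\mathbb P(S=\bar k-e_j).\tag{7}$$

We now choose $\theta$ to center $S$. Let $\hat p$ be the empirical distribution of $\boldsymbol\omega_{-n}$ and let $\bar q=(q_1^*,\dots,q_d^*)$. Since $J$ is invertible, the implicit function theorem gives, for $|\hat p-p|\le\eta$, a solution $\hat\theta$ of $\sum_\omega\hat p_\omega f_\omega(\hat\theta)=\bar q$ with

$$\hat\theta=-J^{-1}\bar\xi+O(|\hat p-p|^2),\qquad \bar\xi=\sum_\omega(\hat p_\omega-p_\omega)f_\omega(0).$$

At $\theta=\hat\theta$ we have $\mathbb ES=(n-1)\bar q$, which is within a bounded distance of each $\bar k-e_j$. The probabilities $\pi_{\beta_{\hat\theta}}(x^j\mid\omega)$ are bounded away from zero. By (7) and Lemma 4, $\beta_n=\beta_\vartheta$ with $\vartheta=\hat\theta+O(1/n)$.

The gradient of $U(\beta_\theta)$ vanishes at zero, so

$$V^*-U(\beta_n)=\tfrac12\bar\xi^\top Q\bar\xi+O\big(|\hat p-p|^3+|\hat p-p|/n+n^{-2}\big).$$

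The event $|\hat p-p|>\eta$ has exponentially small probability, and $U$ and $\bar\xi$ are bounded. The vector $\bar\xi$ has mean zero and covariance $\Sigma/(n-1)$. Therefore

$$V^*-\mathbb E\,U(\beta_n)=\frac{\kappa}{n-1}+O(n^{-3/2}).$$

Multiplying by $n$ completes the proof. ∎

### A.5 Proof of Theorem 3

Theorem 2 gives the lower bound on $G_n$. If $d=0$, Theorem 1 gives the upper bound. Assume $d\ge1$.

**Step 1: some agents impose a quota on themselves.** Write $\boldsymbol\omega^j=(\omega^j,\dots,\omega^j)$ and define the exchangeable full-support prior

$$\mu^\epsilon(\boldsymbol\omega)\ \propto\ \sum_{j=1}^N\epsilon^j\,\mathbb I\{\boldsymbol\omega=\boldsymbol\omega^j\}+\epsilon^{N+1}.$$

**Lemma 5.** *Fix a mechanism. For all small $\epsilon$ and any best response of type $(\mu^\epsilon,0)$, the vector $(w(m,\boldsymbol\omega^j))_{j=1}^N$ is the same for all messages sent with positive probability.*

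*Proof.* Let $m^*$ maximize this vector lexicographically. Suppose the vector of $m$ first differs from that of $m^*$ in coordinate $j$. The function $Y_\alpha$ is bounded above and away from zero, uniformly in $\alpha$. Up to the normalization of $\mu^\epsilon$, the left side of (2) for $m^*$ therefore exceeds that for $m$ by at least $\eta\epsilon^j-K\epsilon^{j+1}$, with constants depending on the mechanism. This is positive for small $\epsilon$. So (2) is strict for $m$, and $\alpha(m)=0$. ∎

Subtracting the first coordinate from the others cancels the payment. Thus $\sum_i\bar u(x_i(m))$ is the same for all messages sent.

By (R3), there is an affine map $T$ with $T\bar u(x^j)=e_j$ for $j=0,\dots,d$. Put $\chi=T\circ\bar u$ and define

$$f_\omega(\beta)=\int\chi\,d\pi_\beta(\cdot\mid\omega),\qquad f(\beta)=\sum_\omega p_\omega f_\omega(\beta).$$

This agrees with the earlier $f_\omega(\theta)$ when $\beta=\beta_\theta$. Since $\sum_i\chi(x_i(m))$ is constant, Lemma 3 gives

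$$\sum_if_{\omega_i}(\beta_i)=\text{a constant independent of }\boldsymbol\omega.\tag{8}$$

**Step 2: the cost of moving the weights.** Let $\ell(\beta)=V^*-U(\beta)$.

**Lemma 6.** *In a regular problem, for all $\beta$, all $\omega$ and all $y\in\mathbb R^d$,*

$$|f_\omega(\beta)-f_\omega(\beta^*)|^2\le K\ell(\beta),\tag{9}$$

$$y\cdot\big(f(\beta)-f(\beta^*)\big)\le\ell(\beta)+\tfrac12y^\top Q^{-1}y+K|y|^3.\tag{10}$$

*Proof.* Let $\hat x$ be a nearest point of $C$ to $x$, and let $\hat\beta$ be the image of $\beta$ under $x\mapsto\hat x$. Put $\varepsilon=\int|x-\hat x|\,d\beta$. By (R1) and compactness, $\ell(\beta)\to0$ forces $\beta\to\beta^*$ weakly. So if $\ell(\beta)$ is below a small threshold $\ell_0$, then $\varepsilon$ is small and $\hat\beta=\beta_\theta$ with $\theta$ small.

In the notation of A.1, $\psi$ is Lipschitz and $D(x)=\nabla F(\int\psi\,d\beta^*)\cdot\psi(x)$. Taylor's theorem gives

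$$U(\beta)-U(\beta_\theta)=\int[D(x)-D(\hat x)]\,d\beta+O\big(\varepsilon(\varepsilon+|\theta|)\big).$$

Since $D(\hat x)=0$, condition (R2) implies, for $\ell_0$ small enough,

$$\ell(\beta)\ge\tfrac12\theta^\top H\theta-K|\theta|^3+\eta\varepsilon,\qquad\text{and hence}\qquad |\theta|^2+\varepsilon\le K\ell(\beta).\tag{11}$$

Each $f_\omega$ is also a ratio of integrals of Lipschitz functions, so $f_\omega(\beta)=f_\omega(\beta_\theta)+O(\varepsilon)$. This proves (9) when $\ell(\beta)\le\ell_0$. Otherwise (9) follows because $f_\omega$ is bounded.

By boundedness again, it suffices to prove (10) for small $y$. We may assume its left side exceeds $\ell(\beta)$. Then (9) gives $\ell(\beta)\le K|y|^2\le\ell_0$, and (11) gives $|\theta|\le K|y|$ and $\varepsilon\le K|y|^2$. Consequently,

$$y\cdot\big(f(\beta)-f(\beta^*)\big)-\ell(\beta)\le y^\top J\theta-\tfrac12\theta^\top H\theta+K|y|^3.$$

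The maximum over $\theta$ of the first two terms on the right is $\frac12y^\top JH^{-1}Jy=\frac12y^\top Q^{-1}y$. ∎

**Step 3: sampling noise must be absorbed.** Consider any rule of the form (1) that satisfies (8). Its total loss is $L=\sum_i\mathbb E\,\ell(\beta_i)$. Define

$$\xi_i=f_{\omega_i}(\beta^*)-f(\beta^*),\qquad \Delta_i=f_{\omega_i}(\beta_i)-f_{\omega_i}(\beta^*),$$

$$y=-\frac1nQ\sum_j\xi_j,\qquad y_{-i}=-\frac1nQ\sum_{j\ne i}\xi_j.$$

The $\xi_i$ are independent and bounded, with mean zero and covariance $\Sigma$. By (8), $\sum_i\Delta_i$ equals a constant minus $\sum_i\xi_i$. Hence

$$\sum_i\mathbb E[y\cdot\Delta_i]=\operatorname{tr}(Q\Sigma)=2\kappa.\tag{12}$$

Both $y_{-i}$ and $\beta_i$ are functions of $\boldsymbol\omega_{-i}$, and $\mathbb E[\Delta_i\mid\boldsymbol\omega_{-i}]=f(\beta_i)-f(\beta^*)$. Also $|y-y_{-i}|\le K/n$. Apply (10) to the term in $y_{-i}$ and (9) to the remainder:

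$$\mathbb E[y\cdot\Delta_i]\le\mathbb E\,\ell(\beta_i)+\tfrac12\mathbb E\big[y_{-i}^\top Q^{-1}y_{-i}\big]+K\,\mathbb E|y_{-i}|^3+\frac Kn\sqrt{\mathbb E\,\ell(\beta_i)}.$$

The second term on the right equals $(n-1)\kappa/n^2$, and the third is $O(n^{-3/2})$. Summing over $i$ and using (12) and the Cauchy–Schwarz inequality,

$$2\kappa\le L+\kappa+Kn^{-1/2}+K\sqrt{L/n}.$$

Either $L\ge\kappa$, or the last term is at most $K\sqrt{\kappa/n}$. In both cases $L\ge\kappa-Kn^{-1/2}$, with $K$ independent of the mechanism.

Thus every mechanism yields at most $nV^*-\kappa+Kn^{-1/2}$ against $(\mu^\epsilon,0)$ for all small $\epsilon$. The family $\mu^\epsilon$ does not depend on the mechanism, and payoffs are bounded. Fatou's lemma extends the bound, as $\epsilon\to0$, to randomly drawn mechanisms. ∎

### A.6 Proof of Proposition 2

For almost every $u$, any $N$ or fewer of the vectors $\bar u(a)\in\mathbb R^{N-1}$ are affinely independent. By Lemma 2, (R3) then holds. Fix such a $u$ and any $v$. By Fubini's theorem, it suffices to establish (R1) and (R2) for the payoffs $v(a,\omega)+y_a$, for almost every $y\in\mathbb R^{\mathcal A}$.

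The objective becomes $U_y(\beta)=U(\beta)+y\cdot q(\beta)$, where $q(\beta)=\sum_\omega p_\omega\pi_\beta(\cdot\mid\omega)$. The map $q$ is injective. Indeed, it preserves supports, and on each face, in log-weight coordinates, it is the gradient of the strictly convex function $\sum_\omega p_\omega\ln Z_\omega$.

The function $\Psi(y)=\max_\beta U_y(\beta)$ is convex and Lipschitz. By Alexandrov's theorem it is twice differentiable at almost every $y$. At such a point there is a $K$ with

$$\Psi(y+h)\le\Psi(y)+h\cdot\nabla\Psi(y)+K|h|^2\quad\text{for all }h.$$

Using $\Psi(y+h)\ge U_y(\beta)+h\cdot q(\beta)$ and optimizing over $h$, we obtain

$$\Psi(y)-U_y(\beta)\ge|q(\beta)-\nabla\Psi(y)|^2/(4K).$$

Injectivity of $q$ gives (R1), and invertibility of $J$ gives $H\succ0$.

It remains to exclude $D(a)=0$ for an unused action $a$. Suppose this occurs at some $y$ with a unique maximizer. Lowering $y_a$ leaves that maximizer uniquely optimal and makes $D(a)$ negative. So each line parallel to the $a$-axis contains at most one such $y$, and these points form a null set. ∎

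### A.7 Proof of Proposition 3

On $\Delta(\mathcal A)$ we have

$$U(\beta)=\sum_ap_a\frac{(1+\delta)\beta(a)}{1+\delta\beta(a)},$$

which has a negative definite Hessian. Its first-order conditions give (5), which is thus the unique maximizer on $\Delta(\mathcal A)$, and $H\succ0$. For $a\notin C$ we have $D(a)=(1+\delta)(p_a-\gamma)$, which is negative when $p_a\neq\gamma$. Condition (R3) holds because the unit vectors are affinely independent modulo constant vectors. This settles $X=\mathcal A$.

Now let $x$ be a lottery and $t=1/\lambda$. Define

$$B=\frac{\sum_ae^{tx_a}}{N+\delta},\qquad g_a=\frac{e^{tx_a}-B}{\delta}.$$

Convexity gives $e^{tx_a}\le1+\delta x_a$, so $B\le1$ and $g_a\ge(e^{tx_a}-1)/\delta\ge tx_a/\delta$. Also $\sum_ag_a=B$.

Replace a unit of weight on $x$ by weights $g_a$ on the pure actions. Its contribution to $Z_\omega$ is unchanged, since $B+\delta g_\omega=e^{tx_\omega}$. Its contribution to the numerator of the payoff in state $\omega$ moves from $x_\omega e^{tx_\omega}$ to

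$$e^tg_\omega\ \ge\ e^{tx_\omega}\,\frac{1-e^{-tx_\omega}}{1-e^{-t}}\ \ge\ e^{tx_\omega}\big[x_\omega+\eta x_\omega(1-x_\omega)\big].$$

The last step uses strong concavity of $1-e^{-tz}$ on $[0,1]$. So any $\beta$ with positive weight on nondegenerate lotteries can be strictly improved, which proves (R1).

When $p_a\ne\gamma$ for all $a$, the same comparison gives

$$D(x)\le\sum_ag_aD(a)-\eta\sum_ax_a(1-x_a)\le-\eta\Big[\sum_{a\notin C}x_a+\sum_ax_a(1-x_a)\Big].$$

Let $a'$ index the largest coordinate of $x$. If $a'\notin C$, the bracket is at least $1/N$. If $a'\in C$, it is at least $1-x_{a'}\ge\operatorname{dist}(x,C)/\sqrt2$. This proves (R2). ∎

### A.8 Proof of Proposition 1

Under the stated condition, (5) is interior, so the problem is regular by Proposition 3. Let $A=\pi_{\beta^*}(R\mid r)$ and $B=\pi_{\beta^*}(L\mid l)$. From (5),

$$A=\frac{e^t-\sqrt{(1-p)/p}}{2\sinh t},\qquad B=\frac{e^t-\sqrt{p/(1-p)}}{2\sinh t}.$$

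The formulas for $V^*=pA+(1-p)B$ and $q^*=pA+(1-p)(1-B)$ follow.

Put $\Lambda=A+B-1=(2s\cosh t-1)/(2s\sinh t)$. Direct substitution gives

$$pA(1-A)=(1-p)B(1-B)=\frac{s\Lambda}{2\sinh t}.$$

Raising the log-weight of $R$ changes $A$ at rate $A(1-A)$ and $B$ at rate $-B(1-B)$. Therefore

$$J=\frac{s\Lambda}{\sinh t},\qquad H=J\Lambda,\qquad\Sigma=s^2\Lambda^2.$$

By (4), $\kappa=\frac12s\Lambda^2\sinh t$, which is the stated expression. Theorems 2 and 3 give the remaining claims. ∎

### A.9 Proof of Proposition 4

**Part (a).** The principal's possibly mixed responses to messages form a mechanism with $X=\Delta(\mathcal A)$, and the agent best responds to it. Theorem 1 and Proposition 3 give the bound.

**Part (b).** Let the principal follow any recommendation that satisfies the quota. Let her treat every other message as one fixed recommendation that satisfies it. By Theorem 2(a), the rule stated there is a best response for every type.

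It remains to check that she wants to obey. By symmetry among the other cases, her posterior about $\omega_i$ depends on the message only through $a_i$. The proof of Theorem 2 shows that $\beta_i\to\beta^*$ in probability. Hence the joint law of $(\omega_i,a_i)$ converges to $p_\omega\pi_{\beta^*}(a\mid\omega)$.

Write $Z_\omega=1+\delta\beta^*(\omega)\le e^{1/\lambda}$. By (5), $p_\omega\le\gamma Z_\omega^2$, with equality on $C$. For $a\in C$ and $\omega\ne a$, we have $Z_a>1$ and so

$$\frac{p_\omega}{Z_\omega}\le\gamma e^{1/\lambda}<\gamma Z_ae^{1/\lambda}=\frac{p_ae^{1/\lambda}}{Z_a}.$$

Multiplying by $\beta^*(a)$ shows that, in the limit, state $a$ is strictly the most likely after recommendation $a$. Obedience is therefore optimal for all large $n$. ∎

### A.10 Proof of Proposition 5

For the upper bound, it suffices to consider a pure best response. Fix the experiments for all cases but $i$. The agent then chooses $\phi_i$ and, for each of its signals, a *plan* mapping the other signals to a message.

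The other states and signals are independent of $\omega_i$. So a plan $g$ yields him $u(x_g,\omega_i)+\tau_g$, where $x_g$ is the lottery it induces in case $i$ and $\tau_g$ does not depend on $\omega_i$. For each such lottery, keep the largest $\tau_g$. The rule over lotteries that the agent induces is a garbling of $\phi_i$. By monotonicity of $c$, it is optimal in this one-case problem, hence inducible. Case $i$ thus gives the principal at most $V_c$.

For the second claim, we adapt the argument of Jackson and Sonnenschein (2007). Under a quota, $\sum_ib(x_i)$ and $\sum_i\tau(x_i)$ are constant, so we may replace $b$ by $\tau$ in the agent's objective. Given any strategy, let $\pi_i$ be the law of $x_i$ conditional on $\omega_i$. It is a garbling of $\phi_i$, so his payoff is at most $\sum_i\Phi(\pi_i)$.

He can obtain $n\Phi(\pi)-o(n)$ by using $\pi$ in each case and then altering an expected $o(n)$ choices to meet the quota. Hence, under best responses, the average of the nonnegative gaps $\Phi(\pi)-\Phi(\pi_i)$ tends to zero. The function $\Phi$ is upper semicontinuous on a compact set and has a unique maximizer. It follows that $\frac1n\sum_i|\pi_i-\pi|\to0$, and the principal's payoff per case converges. ∎
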